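\documentclass{article}
\usepackage{amsmath, amssymb, latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{deff}{Definition}[section]
\numberwithin{equation}{section}

\def\Hy{\mathbb{H}}
\def\R{\mathbb{R}}
\def\bX{\bar{X}}
\def\tg{\tilde{g}}
\def\eps{\epsilon}
\def\vr{\varrho}
\def\mass{\mathfrak{m}}
\def\Tr{\mathrm{Tr}}
\def\Vol{\mathrm{Vol}}
\def\Ric{\mathrm{Ric}}
\def\Hess{\mathrm{Hess}}
\def\pf{\noindent{\em Proof: }}
\def\done{\hfill$\Box$\medskip}

\begin{document}
\title{Scalar Curvature Rigidity for Weakly Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ricci curvature bound in the rigidity theorem of Bonini, Miao and Qing is replaced, in every dimension, by a scalar curvature bound and a one-sided bound on the volume element near infinity. In particular, the Ricci bound is needed only near infinity and only in the radial direction. It can be weakened further at the price of faster decay of the scalar curvature, and the sharp rate is found. The proof compactifies the manifold as a hyperbolic ball and uses the hyperbolic positive mass theorem.
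\end{abstract}

\section{Introduction}

Two kinds of theorems characterize $\Hy^{n+1}$ among conformally compact manifolds with round conformal infinity. The first kind assumes $R\ge -n(n+1)$ and fast convergence to the hyperbolic metric. For spin manifolds it goes back to Min-Oo \cite{MinOo}, Andersson and Dahl \cite{AD}, Wang \cite{Wang}, and Chru\'sciel and Herzlich \cite{CH}. In \cite{ACG}, Andersson, Cai and Galloway removed the spin assumption when $n\le 6$ and the mass aspect has a sign. In \cite{HJM}, Huang, Jang and Martin treated the case of equality, and the positive mass theorem is now available in all dimensions \cite{CD,HKLZ,Tsang}. To define the mass one needs convergence of order greater than $(n+1)/2$, or an integral version of this; see \cite{CH,GS}.

The second kind allows slow convergence but assumes $\Ric\ge -ng$ on the whole manifold. Building on \cite{Qing}, Bonini, Miao and Qing \cite{BMQ} proved rigidity for $2\le n\le 6$ when, in the notation below, $\Tr_{g_r}g_r'$ decays like $r^s$ for some $s>1$. The work of Shi and Tian \cite{ST}, Dutta and Javaheri \cite{DJ}, and Li, Qing and Shi \cite{LQS} led to rigidity in all dimensions when $R+n(n+1)=o(r^2)$. These proofs use the Ricci bound globally, through the Bochner formula or volume comparison. Here we prove a theorem with the curvature hypothesis of the first kind and the weak asymptotics of the second. We write $d\theta$ for the volume element of the round metric $h_0$, and $f_\pm=\max(\pm f,0)$.

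\begin{thm}\label{main}
Let $(X^{n+1},g)$, $n\ge2$, be weakly asymptotically hyperbolic of order $C^{3,\alpha}$, with conformal infinity $(S^n,[h_0])$ and $R\ge -n(n+1)$. Near $\partial X$ write
\begin{equation}\label{normal}
g=\frac{1}{\sinh^2 r}\{dr^2+g_r\},\qquad g_0=h_0,\qquad dv_{g_r}=J\,d\theta .
\end{equation}
If
\begin{equation}\label{oneside}
\int_{S^n}(J-1)_+\,d\theta=O(r^{n+1}),
\end{equation}
then
$$
\mass:=\limsup_{r\to0}\frac{\Vol(g_r)-\Vol(h_0)}{r^{n+1}}\ge0,
$$
and $\mass=0$ only if $(X,g)$ is isometric to $\Hy^{n+1}$. In particular, $(X,g)$ is isometric to $\Hy^{n+1}$ if the integral in (\ref{oneside}) is $o(r^{n+1})$, for example if $\Tr_{g_r}g_r'\le0$ near $\partial X$.
\end{thm}

Nothing is assumed about the trace-free part of $g_r-h_0$, and no lower bound on $J$ is imposed. The hypotheses of \cite{BMQ} give $\Tr_{g_r}g'_r\le0$ by the Riccati equation, so Theorem \ref{main} contains the theorem proved there. It also leads to the following statement, in which $\nu$ is the $g$-unit normal of the level sets of $r$.

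\begin{thm}\label{ricci}
Let $(X,g)$ be as in the first sentence of Theorem \ref{main}, and put $S=R+n(n+1)\ge0$. Let $\kappa\ge0$ and
$$
\tau=\frac{2+2(n+1)\kappa}{1+2\kappa}\in[2,n+1).
$$
If, as $r\to0$,
\begin{equation}\label{hyp}
\int_{S^n}\big(\Ric(\nu,\nu)+n+\kappa S\big)_-\,d\theta=o(r^{n+1})
\quad\text{and}\quad
\int_{S^n}S\,d\theta=o(r^\tau),
\end{equation}
then $(X,g)$ is isometric to $\Hy^{n+1}$. When $\kappa=0$, the second condition may be replaced by $\Tr_{g_r}g_r'=o(r)$.
\end{thm}

The case $\kappa=0$ gives the rigidity theorems of \cite{BMQ} and \cite{LQS} with the Ricci bound imposed in one direction, near infinity, and up to an error. As $\kappa\to\infty$, the rate $\tau$ tends to the rate $n+1$ at which the mass appears. Both theorems are proved for the larger class of Definition \ref{adm}. In that class none of the $o$'s can be replaced by $O$. We also show that $\mass\ge0$ can fail without (\ref{oneside}).

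Like \cite{BMQ}, we compactify conformally and appeal to a positive mass theorem. The difference is that we replace $\sinh r$ by $\sinh(r+\eps)$. This makes $X$ resemble a large hyperbolic ball rather than a Euclidean one, and changes the metric only by $O(\eps)$ on compact sets. That is why no Ricci bound is needed in the interior. Section 2 fixes the notation, Section 3 collects the preliminaries, and Section 4 proves the two theorems. Section 5 contains the examples and a corollary.

\section{Weakly Asymptotically Hyperbolic Manifolds}

Throughout, $\bX$ is a smooth compact connected manifold of dimension $N=n+1\ge3$, with interior $X$ and boundary $M=S^n\subset\R^{n+1}$. The metric $g$ is smooth on $X$. For any metric $\gamma$ in dimension $N$ we put $S(\gamma)=R(\gamma)+n(n+1)$, and $S=S(g)$.

\begin{deff}
The metric $g$ is {\em weakly asymptotically hyperbolic of order} $C^{m,\alpha}$ if, for a smooth defining function $\rho$, the metric $\rho^2g$ is $C^{m,\alpha}$ on $\bX$ and $|d\rho|_{\rho^2g}=1$ on $M$. Its {\em conformal infinity} is the conformal class of $\rho^2g|_{TM}$.
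\end{deff}

\begin{deff}\label{adm}
The metric $g$ is {\em admissible} if there is a defining function $r\in C^2(\bX)$ such that $\tg=\sinh^2(r)\,g$ is a $C^2$ metric on $\bX$, $\tg|_{TM}=h_0$, and $|dr|_{\tg}=1$ near $M$.
\end{deff}

A weakly asymptotically hyperbolic metric of order $C^{3,\alpha}$ with round conformal infinity is admissible. Indeed, one takes $2\tanh(r/2)$ to be the geodesic defining function of $h_0$; see \cite{GL,Lee} and \cite[Lemma 3.1]{BMQ}. From now on $g$ is admissible.

The gradient flow of $r$ gives $C^1$ coordinates $(r,\theta)$ near $M$ in which (\ref{normal}) holds. We put
$$
p=\Tr_{g_r}g_r'=2\Delta_{\tg}r,\qquad\text{so that}\qquad \partial_rJ=\tfrac12\,pJ .
$$
The Riccati equation reads $\partial_rp=-\frac12|g_r'|^2-2\Ric_{\tg}(\partial_r,\partial_r)$. Hence $\partial_rp$ is continuous up to $M$, and $p=p_0+p_1r+o(r)$ uniformly, with $p_0,p_1$ continuous on $S^n$.

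\begin{lma}\label{formulas}
Let $\eps\ge0$ and $\vr=\sinh(r+\eps)$. Near $M$,
\begin{align}
S(\vr^{-2}\tg)&=\vr^2\big(R(\tg)-n(n-1)\big)+n\vr\cosh(r+\eps)\,p,\label{scal}\\
\Ric_g(\nu,\nu)+n&=-\tfrac12\sinh^3r\;\partial_r\Big(\frac{p}{\sinh r}\Big)-\tfrac14\sinh^2r\,|g_r'|^2.\label{ric}
\end{align}
If $S\ge0$, then $p_0\ge0$. If $p_0\equiv0$, then $J=1+O(r^2)$ and, uniformly as $r\to0$,
\begin{equation}\label{limits}
r^{-2}S\to(n-1)p_1-\tfrac14|g_0'|^2,\qquad r^{-2}\big(\Ric_g(\nu,\nu)+n\big)\to-\tfrac14|g_0'|^2 .
\end{equation}
\end{lma}
\pf The first two identities follow from the formulas for a conformal change and the Riccati equation. With $\eps=0$, (\ref{scal}) gives $S=np_0r+O(r^2)$. If $p_0\equiv0$, the Gauss equation gives $R(\tg)=n(n-1)-p_1-\frac14|g_0'|^2$ on $M$, and (\ref{limits}) follows. \done

\section{Analytic and Geometric Preliminaries}

We use the hyperbolic positive mass theorem only in the following form, without its rigidity statement.

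\begin{prop}\label{pmt}
Let $(Y^{n+1},\gamma)$, $n\ge2$, be connected and smoothly conformally compact, with boundary $S^n$ and $S(\gamma)\ge0$. Suppose that $\gamma=\sinh^{-2}r\,(dr^2+\gamma_r)$ near the boundary, where $\gamma_r=h_0+\frac{r^{n+1}}{n+1}h+O(r^{n+2})$. Then
$$
\int_{S^n}\Tr_{h_0}h\,d\theta\ge\Big|\int_{S^n}(\Tr_{h_0}h)\,\theta\,d\theta\Big| .
$$
\end{prop}

\begin{rmk}
For spin manifolds this is proved in \cite{Wang,CH}. For $n\le6$ it follows from \cite{CD} and \cite{EHLS}. The general case is \cite[Theorem 1.1]{HKLZ}; see also \cite{Tsang}. It rests on the theorem of Brendle and Wang \cite{BW}. Thus our results for non-spin manifolds with $n\ge7$ depend on these recent preprints.
\end{rmk}

Write the hyperbolic metric as $dt^2+\sinh^2t\,h_0$. For $\xi\in\R^{n+1}$ with $|\xi|<1$, let
$$
W_\xi=\cosh t+(\xi\cdot\theta)\sinh t,\qquad\text{so that}\qquad \Delta W_\xi=NW_\xi .
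$$
Put $a=4n/(n-1)$. The next lemma applies Proposition \ref{pmt} to metrics that violate the curvature bound. The conformal correction in its proof is of the kind used in \cite{Miao,BQ}.

\begin{lma}\label{linear}
Let $\gamma$ be a continuous metric on a connected manifold $Y^N$ which, outside a compact set, is the exterior of a ball in $\Hy^N$. Let $q$ be measurable and compactly supported, with $|q|\le1$. Suppose that $\gamma$ is a uniform limit of smooth metrics $\gamma_j$, equal to $\gamma$ outside a fixed compact set, such that the $S(\gamma_j)$ are uniformly bounded and $\liminf S(\gamma_j)\ge aq$ almost everywhere. If $U$ is a weak solution of
$$
-\Delta_\gamma U+(N+q)U=0
$$
and $U-W_\xi$ is bounded near infinity, then $\int_YqU\,dv_\gamma\le0$.
\end{lma}
\pf Let $v\in H^1(Y)$ solve $(-\Delta_\gamma+N+q)v=-q$. The maximum principle gives $|v|\le1/(N-1)\le1/2$.

Choose smooth uniformly bounded functions $q_j\le S(\gamma_j)/a$, supported in a fixed compact set, that converge to $q$ in every $L^m$, $m<\infty$. By the Sobolev inequality, the operators $-\Delta_{\gamma_j}+N+q_j$ are uniformly coercive on $H^1$ for large $j$. Let $v_j\in H^1$ solve $(-\Delta_{\gamma_j}+N+q_j)v_j=-q_j$. Then $v_j\to v$ in $H^1$. The convergence is uniform, by the De Giorgi--Nash estimates and the maximum principle on the end. So $\phi=1+v_j>0$ for large $j$.

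Let $\hat\gamma=\phi^{4/(n-1)}\gamma_j$ and $e=(n+3)/(n-1)$. By convexity, $nN(\phi^e-\phi)\ge aNv_j$. Therefore
$$
\phi^eS(\hat\gamma)=-a\Delta_{\gamma_j}v_j+S(\gamma_j)\phi+nN(\phi^e-\phi)\ge a\big(-\Delta_{\gamma_j}v_j+q_j\phi+Nv_j\big)=0 .
$$
Near infinity, $v_j$ is the convolution of a compactly supported function with the Green function of $-\Delta+N$ on $\Hy^N$. That Green function is $(\cosh d)^{-N}$ times a power series in $(\cosh d)^{-2}$, where $d$ is the distance. So $e^{Nt}v_j$ is smooth up to the conformal boundary, with some boundary value $\mu_j$. In its own special defining function, $\hat\gamma$ has the expansion of Proposition \ref{pmt}, and $\Tr_{h_0}h$ is a positive constant times $\mu_j$. Hence $\int(1+\xi\cdot\theta)\mu_j\,d\theta\ge0$.

For large $T$ the flux
$$
\int_{\{t=T\}}(v_j\,\partial_tW_\xi-W_\xi\,\partial_tv_j)
$$
does not depend on $T$, and it is a positive multiple of this integral. Letting $j\to\infty$, we find that the flux of $v$ is nonnegative. Now $|v|+|dv|=O(e^{-Nt})$, while $U-W_\xi$ and its gradient are bounded. So we may replace $W_\xi$ by $U$ as $T\to\infty$. By Green's formula the flux is then $\int(v\Delta U-U\Delta v)=-\int qU$. \done

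We also need a simple case of Miao's smoothing of corners \cite{Miao}. For $\eps>0$ let
$$
b_\eps=\sinh^{-2}(s+\eps)\,(ds^2+h_0),\qquad s>-\eps .
$$
This is the hyperbolic metric, with $\sinh t=1/\sinh(s+\eps)$.

\begin{lma}\label{corner}
Let $\gamma$ be a $C^2$ metric on $[0,s_0)\times S^n$. Suppose that $\gamma=b_\eps$ at the points of $\{s=0\}$, and that this hypersurface has the same mean curvature in both metrics. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Then the scalar curvature of $b_\eps+\chi(s/\delta)(\gamma-b_\eps)$ stays bounded near $\{s=0\}$ as $\delta\to0$.
\end{lma}
\pf Let $e=\gamma-b_\eps$, let $f$ be its tangential trace, and write $\chi_\delta=\chi(s/\delta)$. On $\{s\le\delta\}$, the tensor $\chi_\delta e$ and its first and second derivatives are $O(\delta)$, $O(1)$ and $O(\delta^{-1})$. So, up to bounded terms, the scalar curvature is
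$$
\mathrm{div}\,\mathrm{div}(\chi_\delta e)-\Delta\Tr(\chi_\delta e)=-\sinh^2(s+\eps)\big(f\,\partial_s^2\chi_\delta+2\,\partial_sf\,\partial_s\chi_\delta\big)+O(1).
$$
The hypotheses give $f=\partial_sf=0$ at $s=0$. Hence $f=O(s^2)$ and $\partial_sf=O(s)$. \done

Finally, we characterize $\Hy^N$ by its static potentials; compare \cite{HJM}.

\begin{lma}\label{static}
Suppose that a complete connected manifold $(X^N,g)$ carries $N+1$ linearly independent solutions of
$$
\Delta u=Nu,\qquad \Hess\,u=u\,(\Ric+Ng).
$$
Then it is isometric to $\Hy^N$.
\end{lma}
\pf Let $P=\Ric+Ng$. A solution is determined by its $1$-jet at any point $x$, so every $1$-jet at $x$ occurs. Given orthonormal vectors $e_1,e_2$ at $x$, choose $u$ with $u(x)=0$ and $\nabla u(x)=e_1$. Commuting derivatives in $\nabla\nabla u=uP$ shows that the plane $e_1\wedge e_2$ has curvature $-P(e_2,e_2)$. By symmetry $P(e_1,e_1)=P(e_2,e_2)$, so $P$ is a multiple of $g$. Taking the trace with $u(x)\ne0$ gives $P=g$.

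Thus $X=\Hy^N/\Gamma$. Every solution of $\Hess\,u=ug$ on $\Hy^N$ is $\Gamma$-invariant, and these solutions separate points. So $\Gamma$ is trivial. \done

\section{Proof of the Main Theorems}

Until the end of the proof of Lemma \ref{key} we assume that $S\ge0$ and $p_0\equiv0$. Then $p=O(r)$ and $S=O(r^2)$.

We first choose a collar $(s,y)\in[0,s_0)\times S^n$ in which $\partial_s$ is the $\tg$-unit normal along $M$ and no regularity is lost; compare \cite[Lemma 3.1]{CDLS}. View a neighborhood of $M$ as a spherical shell in $\R^N$. Let $Z$ be the inward unit normal, which is $C^2$, and let $Z_s$ be its mollification at scale $s$. The map $(s,y)\mapsto y+sZ_s(y)$ is $C^3$ up to $s=0$ and smooth for $s>0$. In these coordinates $\tg$ and $r$ are $C^2$, and $y=\theta+O(r)$. Along $M$ we have $\tg=ds^2+h_0$ and $dr=ds$. We extend $\tg$ and $r$ to $s<0$ by $ds^2+h_0$ and $s$. The extended metric is Lipschitz. Put
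$$
X_\eps=\bX\cup\big((-\eps,0)\times S^n\big),\qquad \vr=\sinh(r+\eps).
$$

Fix $|\xi|<1$, a switch $\vartheta\in\{0,1\}$, and a smooth compactly supported symmetric $2$-tensor $k$ on $X$. Take $r_0>0$ small, with $k=0$ on $\{r\le 2r_0\}$. We call $\{0<r<r_0\}$ the {\em collar} and $\{r\ge r_0\}$ the {\em core}. Let $\zeta$ be a smooth cutoff that equals $1$ for $r\le r_0$ and vanishes for $r\ge2r_0$. For small $\eps>0$ and $\lambda\ge0$ define
$$
w=1+\zeta\Big(\frac{\vr}{\sinh r}-1\Big),\qquad
g_\eps=\begin{cases}w^{-2}(g+\lambda k)&\text{on }X,\\ b_\eps&\text{on }\{-\eps<r\le0\}.\end{cases}
$$
So $g_\eps=\vr^{-2}\tg$ for $-\eps<r\le r_0$. Comparing (\ref{scal}) with its case $\eps=0$ gives
\begin{equation}\label{shift}
S(g_\eps)=w^2S-nw\,p\sinh\eps\qquad\text{on the collar}.
\end{equation}
Define $q$ by
$$
aq=\begin{cases}
S(g_\eps)-w^2S&\text{on the core},\\
\vartheta w^2S-nw\,p\sinh\eps&\text{on the collar},\\
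0&\text{for }r\le0 .
\end{cases}
$$
Then $aq\le S(g_\eps)$ away from $M$. On the collar $|q|\le C\vr^2$, with $C$ independent of $r_0$. On the core $w=1+O(\eps)$ in $C^2$, so
\begin{equation}\label{core}
aq=R(g+\lambda k)-R(g)+O(\eps).
\end{equation}
We fix $r_0$ so small that $|q|\le1$ for all small $\eps$ and $\lambda$. From now on constants may depend on $r_0$, $\xi$ and $k$, but not on $\eps$ or $\lambda$.

\begin{lma}\label{eigen}
Let $W=\zeta\,(\cosh(r+\eps)+\xi\cdot y)/\vr$. There is a solution $U$ of $-\Delta_{g_\eps}U+(N+q)U=0$ on $X_\eps$ with $|U-W|\le C$. On the collar,
\begin{equation}\label{Uest}
\vr U=1+\xi\cdot\theta+O(r+\eps),\qquad \partial_r(\vr U)=O(1).
\end{equation}
Moreover $\int qU\,dv_{g_\eps}\le0$.
\end{lma}
\pf For $r<0$ we have $W=W_\xi$, so $\Delta_{g_\eps}W=NW$ there. On the collar put $\varphi=\vr W$, which is bounded in $C^2$. Then
$$
\Delta_{g_\eps}W=N(1+\vr^2)W+\vr\,\Delta_{\tg}\varphi-N\cosh(r+\eps)\,\partial_r\varphi-\varphi\,\Delta_{\tg}\vr=NW+O(1).
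$$
The same estimate is clear on the core. Since $W$ is $C^1$ across $M$, the function $F=\Delta_{g_\eps}W-(N+q)W$ is compactly supported, with $|F|\le C$. Let $z\in H^1(X_\eps)$ solve $(-\Delta_{g_\eps}+N+q)z=F$, and put $U=W+z$. The maximum principle gives $|z|\le C$.

On balls of $\tg$-radius comparable to $\vr$, the rescaled coefficients of the equation are uniformly Lipschitz. So interior estimates give $|dz|_{g_\eps}\le C$, and hence $|\partial_rz|\le C/\vr$, on the collar. This proves (\ref{Uest}).

Because $p_0\equiv0$, the hypersurface $M$ has mean curvature $n\cosh\eps$ from both sides. Lemma \ref{corner}, followed by a $C^2$-small mollification on a compact set, gives the approximating metrics required in Lemma \ref{linear}. That lemma gives the last assertion. \done

Let
$$
K_\eps(r)=-\frac{d}{dr}\,\frac{\eps}{r(r+\eps)^N}.
$$
One checks that
\begin{equation}\label{kernel}
1\le\frac{r^2(r+\eps)^N}{\eps}K_\eps\le N+1,\qquad \int_0^\infty K_\eps\,r^N\,dr=\frac Nn .
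\end{equation}
As $\eps\to0$, the measure $K_\eps r^Ndr$ concentrates at $r=0$. We write $\iint$ for integration over the collar against $d\theta\,dr$.

\begin{lma}\label{key}
There are functions $\Theta_1,\Theta_2=1+\xi\cdot\theta+O(r+\eps)$ on the collar such that
\begin{multline}\label{keyineq}
\int_X\big(R(g+\lambda k)-R(g)\big)U\,dv_{g+\lambda k}+\vartheta\iint\frac{\Theta_1S}{r^2(r+\eps)^n}\\
\le 2n\iint\Theta_2K_\eps\,(J-1)+C\eps .
\end{multline}
\end{lma}
\pf We expand the inequality $\int aqU\,dv_{g_\eps}\le0$. By (\ref{core}), the core contributes the first term of (\ref{keyineq}), up to $O(\eps)$. On the collar $dv_{g_\eps}=\vr^{-N}J\,d\theta\,dr$ and $w=\vr/\sinh r$. So, by (\ref{Uest}), the term $\vartheta w^2S$ contributes the second term.

Since $pJ=2\partial_r(J-1)$, the remaining term, moved to the right side, is
$$
2n\iint\Phi\,\partial_r(J-1),\qquad \Phi=\frac{U\sinh\eps}{\vr^n\sinh r}=\frac{\eps\,\Theta}{r(r+\eps)^N}.
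$$
By (\ref{Uest}), $\Theta=1+\xi\cdot\theta+O(r+\eps)$ and $\partial_r\Theta=O(1)$. By (\ref{kernel}), it follows that $-\partial_r\Phi=\Theta_2K_\eps$ with $\Theta_2$ as stated. Now integrate by parts in $r$. The boundary term at $r_0$ is $O(\eps)$. The one at $0$ vanishes because $J-1=O(r^2)$. \done

\noindent{\em Proof of Theorem \ref{main}: } We have $p_0\ge0$ and $J=1+\frac12p_0r+O(r^2)$. So (\ref{oneside}) forces $p_0\equiv0$, and Lemma \ref{key} applies. Take $\vartheta=0$ and put
$$
I_\eps(\xi)=\iint(1+\xi\cdot\theta)K_\eps(J-1),\qquad P_\eps=\iint K_\eps|J-1|<\infty .
$$
Split the integral at $r=\eps^{1/N}$, and use $J-1=O(r^2)$ for larger $r$. This gives
\begin{equation}\label{err}
\iint(r+\eps)K_\eps|J-1|\le2\eps^{1/N}P_\eps+C\eps^{2/N}.
\end{equation}
So (\ref{keyineq}) with $\lambda=0$ and $\xi=0$ gives $I_\eps(0)\ge-o(1)(1+P_\eps)$. By (\ref{oneside}) and (\ref{kernel}),
$$
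P_\eps=2\iint K_\eps(J-1)_+-I_\eps(0)\le C+o(1)P_\eps .
$$
Hence $P_\eps$ is bounded, and the left side of (\ref{err}) tends to $0$. Thus (\ref{keyineq}) becomes
\begin{equation}\label{reduced}
\int_X\big(R(g+\lambda k)-R(g)\big)U\,dv_{g+\lambda k}\le2nI_\eps(\xi)+o(1)\qquad(\eps\to0).
\end{equation}
Taking $\lambda=0$ shows that $\liminf I_\eps(\xi)\ge0$ whenever $|\xi|<1$. On the other hand, $\limsup I_\eps(0)\le\frac Nn\mass$ by (\ref{kernel}). This proves $\mass\ge0$.

Suppose now that $\mass=0$. Then $I_\eps(0)\to0$. Since $I_\eps(\xi)+I_\eps(-\xi)=2I_\eps(0)$, we get $I_\eps(\xi)\to0$ for every $|\xi|<1$. Let $\eps\to0$ in (\ref{reduced}), divide by $\lambda>0$, and let $\lambda\to0$. By Lemma \ref{eigen} and interior estimates, $U$ converges locally uniformly along subsequences to a function $u_\xi$ on $X$ with
$$
\Delta_gu_\xi=Nu_\xi,\qquad u_\xi=\frac{\cosh r+\xi\cdot y}{\sinh r}+O(1)\quad\text{near }M.
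$$
The metric $g$ is complete with bounded curvature. So bounded solutions of $\Delta_g z=Nz$ vanish, by the Omori--Yau maximum principle. Hence $u_\xi$ does not depend on $k$, $r_0$ or the subsequences. We obtain
$$
\int_Xu_\xi\big(-\Delta\Tr k+\mathrm{div}\,\mathrm{div}\,k-\langle\Ric,k\rangle\big)dv_g\le0
$$
for every $k$. Replacing $k$ by $-k$ gives equality, and therefore $\Hess\,u_\xi=u_\xi(\Ric+Ng)$. The asymptotics show that the $u_\xi$ span a space of dimension at least $N+1$. By Lemma \ref{static}, $(X,g)$ is isometric to $\Hy^{N}$.

Finally, if the integral in (\ref{oneside}) is $o(r^N)$, then $\mass\le0$. If $p\le0$, then $J\le1$. \done

\noindent{\em Proof of Theorem \ref{ricci}: } Let
$$
f=(\Ric(\nu,\nu)+n+\kappa S)_-,\qquad \sigma(r)=\int_{S^n}S\,d\theta .
$$
We first check that $p=o(r)$, if this is not assumed. Since $\sigma=o(r^2)$ and $S\ge0$, Lemma \ref{formulas} gives $p_0\equiv0$ and $(n-1)p_1=\frac14|g_0'|^2$. The first condition in (\ref{hyp}) and the second limit in (\ref{limits}) then give $g_0'=0$. So $p_1=0$.

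By (\ref{ric}), $\partial_r(p/\sinh r)\le2(\kappa S+f)/\sinh^3r$. We integrate this from $r=0$, then integrate $\partial_rJ=\frac12pJ$, and then integrate over $S^n$. The result is
\begin{equation}\label{Jbound}
\int_{S^n}(J-1)_+\,d\theta\le\kappa(1+Cr)\int_0^rxD(x)\,dx+o(r^N),\qquad D(x)=\int_0^x\frac{\sigma(r)}{r^3}\,dr .
\end{equation}
If $\kappa=0$, the first term is absent and Theorem \ref{main} finishes the proof. Let $\kappa>0$, so that $2<\tau<N$. It suffices to show that
\begin{equation}\label{goal}
\int_0^{r_1}\sigma(r)\,r^{-N-1}\,dr<\infty
\end{equation}
for some $r_1>0$. Indeed, then $D(x)=o(x^{N-2})$, the right side of (\ref{Jbound}) is $o(r^N)$, and Theorem \ref{main} applies again.

Use Lemma \ref{key} with $\vartheta=1$, $\lambda=0$ and $\xi=0$. Choose $r_1\le r_0$ so that $\Theta_1,\Theta_2>0$ when $r,\eps\le r_1$. The region $r\ge r_1$ contributes a bounded amount to (\ref{keyineq}). Put
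$$
H(\eps)=\int_0^{r_1}\frac{\sigma\,dr}{r^3(r+\eps)^{n-1}},\qquad
T(\eps)=\int_0^{r_1}\frac{\sigma\,dr}{r^3(r+\eps)^{n-2}}=T(r_1)+(n-2)\int_\eps^{r_1}H .
$$
We have
$$
\int_x^\infty K_\eps\,dr=\frac{\eps}{x(x+\eps)^N},\qquad \int_x^\infty(r+\eps)K_\eps\,dr\le\frac{C\eps}{x(x+\eps)^n}.
$$
Applying Fubini's theorem twice gives
\begin{align*}
\int_0^{r_1}K_\eps(r)\int_0^rxD(x)\,dx\,dr&\le\frac\eps n\int_0^{r_1}\frac{\sigma\,dr}{r^3(r+\eps)^n},\\
\int_0^{r_1}(r+\eps)K_\eps(r)\int_0^rxD(x)\,dx\,dr&\le C\eps H(\eps)\le CT(\eps).
\end{align*}
The error from $\Theta_1-1$ in (\ref{keyineq}) is also at most $CT(\eps)$. So (\ref{keyineq}) and (\ref{Jbound}) yield
$$
\int_0^{r_1}\frac{(r-2\kappa\eps)\,\sigma}{r^3(r+\eps)^n}\,dr\le C+CT(\eps).
$$
The left side equals $H+\eps H'/\beta$, where $\beta=(n-1)/(1+2\kappa)=N-\tau$. Therefore, for small $\eps$,
\begin{equation}\label{ode}
(\eps^\beta H)'\le C\eps^{\beta-1}\Big(1+\int_\eps^{r_1}H\Big).
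\end{equation}
Since $\sigma=o(r^\tau)$ and $2<\tau<N$, we have $\eps^\beta H\to0$ as $\eps\to0$.

Suppose that $H=O(\eps^{-c})$ with $0<c\le\beta$, and put $c'=\max(c-\frac12,0)<\beta$. The bracket in (\ref{ode}) is $O(\eps^{-c'})$. Integrating (\ref{ode}) from $0$ then gives $H=O(\eps^{-c'})$. Starting from $c=\beta$, we find after finitely many steps that $H$ is bounded. Now (\ref{goal}) follows by monotone convergence. \done

\section{Examples and Concluding Remarks}

We first check that the rates are sharp. For $2\le\tau\le N$ consider on $\R^N$ the metric
\begin{equation}\label{example}
g=\frac{dx^2}{1+x^2-2m(x)x^{1-n}}+x^2h_0,\qquad m=c\,\chi(x)\,x^{N-\tau},
\end{equation}
where $\chi$ is a nondecreasing cutoff as in Lemma \ref{corner} and $c>0$ is small. Then
$$
S=2nm'x^{-n}\ge0,\qquad \Ric(\nu,\nu)+n=nx^{-N}\big(xm'-(n-1)m\big).
$$
Near infinity $g_r=(1+\frac{2c}{\tau}r^\tau+\cdots)h_0$, a convergent series in $r^2$ and $r^\tau$. So $g$ is admissible, and it is smoothly conformally compact when $\tau$ is an integer. It is not hyperbolic.

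If $\tau<N$ and $\kappa$ is as in Theorem \ref{ricci}, then $\Ric(\nu,\nu)+n+\kappa S\ge0$ everywhere and $S=O(r^\tau)$. For $\tau=2$ we also have $p=O(r)$. If $\tau=N$, then $S=0$ near infinity, while $\Ric(\nu,\nu)+n$ and $J-1$ are $O(r^N)$. Thus no $o$ in Theorems \ref{main} and \ref{ricci} can be replaced by $O$.

One might hope that $\mass\ge0$ holds without (\ref{oneside}). This is false.

\begin{prop}
For odd $n\ge11$ there is a weakly asymptotically hyperbolic metric of order $C^{3,\alpha}$ on the ball, with round conformal infinity and $S\ge0$, such that $\Vol(g_r)-\Vol(h_0)\le-cr^8$ for some $c>0$ and all small $r$. In particular $\mass=-\infty$.
\end{prop}
\pf Put $t=\log\coth(r/2)$, so that $g=dt^2+\sinh^2t\,\gamma$ with $\gamma=g_r$. Dots denote $t$-derivatives. Let $A=\frac12\dot\gamma$, $\eta=\Tr_\gamma A$ and $V=\Vol(\gamma)-\Vol(h_0)$. Then
\begin{equation}\label{St}
S=\frac{R(\gamma)-n(n-1)}{\sinh^2t}-2\dot\eta-2N\eta\coth t-\eta^2-|A|^2 .
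\end{equation}
Integrating over $S^n$ gives
\begin{equation}\label{Vt}
2\ddot V+2N\dot V\coth t+\frac{2(n-1)V}{\sinh^2t}=\frac{\mathcal E(\gamma)}{\sinh^2t}+\int(\eta^2-|A|^2)\,dv_\gamma-\int S\,dv_\gamma ,
\end{equation}
where
$$
\mathcal E(\gamma)=\int\big(R(\gamma)-(n-1)(n-2)\big)dv_\gamma-2(n-1)\Vol(h_0).
$$
This functional is invariant under diffeomorphisms, and $h_0$ is a critical point with value $0$. We write $O_\infty(e^{-mt})$ for a family of tensors on $S^n$ whose derivatives $\partial_t^i\nabla^l$ are $O(e^{(l-m)t})$ for all $i,l$.

{\em The first order term.} Since $n$ is odd, the real parts of the polynomials of Ryll and Wojtaszczyk \cite{RW} give spherical harmonics $Y_j$ of degree $2^j$ with $\|Y_j\|_{L^2}=1$ and $\|Y_j\|_{L^\infty}\le C$. Write $\Delta Y_j=-\lambda_jY_j$. Fix $0\not\equiv\psi\in C_c^\infty(-1,1)$ and large constants $L,\Lambda$. Define $t_j$ by $4\lambda_je^{-2t_j}=\Lambda$, so that $t_{j+1}-t_j\to\log2$. Put
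\begin{gather*}
\psi_j=\psi\Big(\frac{t-t_j}L\Big),\qquad v_j=e^{t_j-5t}\psi_j,\qquad z_j=\frac{\lambda_j-n}{\sinh^2t},\\
f_j=\frac{\ddot v_j+N\dot v_j\coth t}{(n-1)z_j},\qquad
k=2\sum_j\Big(f_jY_jh_0+\frac{nf_j-v_j}{\lambda_j}\nabla^2Y_j\Big),
\end{gather*}
where the sum runs over large $j$. Then $k=O_\infty(e^{-4t})$ and $\frac12\Tr_{h_0}k=\sum v_jY_j$. The linearization of (\ref{St}) at $h_0$ in the direction $k$ is
$$
2\sum_j\big((n-1)z_jf_j-\ddot v_j-N\dot v_j\coth t\big)Y_j=0 .
$$
For $\gamma=h_0+\delta k$, the coefficient of $\delta^2$ in the first two terms on the right of (\ref{Vt}) is, by orthogonality,
$$
\mathcal L=(n-1)\sum_j\Big((n-2)z_jf_j^2-n\dot f_j^2+2\dot f_j\dot v_j+\lambda_j^{-1}(n\dot f_j-\dot v_j)^2\Big).
$$
Up to errors $O(1/L)+o(1)$ as $t\to\infty$, the functions $\dot v_j$, $z_jf_j$ and $z_j\dot f_j$, divided by $e^{t_j-5t}$, equal
$$
-5\psi_j,\qquad -\frac{5(n-4)}{n-1}\psi_j,\qquad \frac{15(n-4)}{n-1}\psi_j .
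$$
Also $z_j^{-1}=\Lambda^{-1}e^{2(t-t_j)}(1+o(1))$. Hence
$$
\mathcal L\ge\frac{e^{-8t}}{\Lambda}\sum_{|t-t_j|<L}\Big(\frac{25(n-4)(n^2-12n+14)}{n-1}\psi_j^2-\frac CL-\frac{Ce^{2L}}\Lambda-o(1)\Big),
$$
with $C$ independent of $L$ and $\Lambda$. The coefficient of $\psi_j^2$ is positive for $n\ge11$. The sum has $O(L)$ terms, and $\sum\psi_j^2\ge cL$ for large $L$. Choosing first $L$ and then $\Lambda$ large, we get $\mathcal L\ge ce^{-8t}$ for large $t$.

{\em The correction.} Let $Q=O_\infty(e^{-8t})$ be the coefficient of $\delta^2$ in (\ref{St}) for $\gamma=h_0+\delta k$. The linearization of (\ref{St}) in the direction $2\phi h_0$ is
$$
\mathcal P\phi=-2n(\ddot\phi+N\dot\phi\coth t)-2(n-1)\sinh^{-2}t\,(\Delta_{h_0}+n)\phi .
$$
This operator is uniformly elliptic for the hyperbolic metric. Since $N>8$, we have $\mathcal Pe^{-8t}\ge ce^{-8t}$ for $t\ge t_0$, if $t_0$ is large. With this barrier we solve $\mathcal P\phi=-Q$ on $\{t\ge t_0\}$ by exhaustion, and Schauder estimates give $\phi=O_\infty(e^{-8t})$. We cut $\phi$ off near $t_0$, and we may assume that $k$ is supported in $\{t>t_0\}$.

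Let $\bar\gamma=h_0+O_\infty(e^{-9t})$ come from (\ref{example}) with $\tau=9$. For $t_0$ large, the corresponding function $\bar S$ is comparable to $e^{-9t}$ on $\{t\ge t_0\}$. On this region replace $\bar\gamma$ by
$$
\gamma=\bar\gamma+\delta k+2\delta^2\phi\,h_0 .
$$
Then $S=\bar S+O(\delta e^{-12t})$ there. So for small $\delta>0$ we have $S\ge0$ everywhere and $S=O(e^{-9t})$. Since $\gamma-h_0=O_\infty(e^{-4t})$, the compactified metric is $C^{3,1}$.

Finally, $V=O(e^{-8t})$ because $\int\Tr_{h_0}k\,d\theta=0$. So (\ref{Vt}) gives
$$
2\ddot V+2N\dot V\coth t=\delta^2\mathcal L+O(e^{-9t})\ge ce^{-8t}
$$
for large $t$. Multiplying by $\sinh^Nt$ and integrating, we get $\dot V\ge ce^{-8t}$ for large $t$. Since $V\to0$, it follows that $V\le-ce^{-8t}$. \done

We have not determined whether (\ref{oneside}) can be dropped in the remaining dimensions, or for smooth compactifications.

For a metric with the expansion of Proposition \ref{pmt}, condition (\ref{oneside}) is automatic and $\mass=\frac1{2N}\int\Tr_{h_0}h\,d\theta$. So Theorem \ref{main} extends the positivity of Wang's energy \cite{Wang} to weakly asymptotically hyperbolic manifolds. Its last assertion likewise extends the theorem of \cite{ACG} on mass aspects with a sign. We close with a consequence that involves no preferred direction.

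\begin{corol}
Let $(X^{n+1},g)$ be admissible with $R\ge-n(n+1)$, and let $1\le l\le n$. Suppose that, outside a compact set, the sum of the $l$ smallest eigenvalues of the Ricci tensor is at least $-ln$. If
$$
R+n(n+1)=o\big(r^{2ln/(n+l-1)}\big),
$$
then $(X,g)$ is isometric to $\Hy^{n+1}$.
\end{corol}
\pf Let $\mu_1\le\dots\le\mu_N$ be the eigenvalues of $\Ric+ng$. Outside the compact set, $-\mu_1\le(l-1)\mu_l$ and $S\ge(N-l)\mu_l$. Hence $\mu_1+\kappa S\ge0$ with $\kappa=(l-1)/(N-l)$. For this $\kappa$ we have $\tau=2ln/(n+l-1)$, and Theorem \ref{ricci} applies. \done

\end{document}
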